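\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[One boundary control for two waves]{Simultaneous exact boundary controllability of two wave equations with arbitrary distinct speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two wave equations with different speeds, driven by the same Dirichlet boundary control. On an interval this system is never exactly controllable. We show that in every dimension $n\ge2$ there are domains in which it is exactly controllable for \emph{every} pair of distinct speeds. They include all simplices, almost all ellipsoids, and an open set of smooth convex domains. An ellipse has this property if and only if the ratio of its axes is neither $1$ nor $\sqrt2$. The proofs rest on a third order multiplier built from rigid motions. The results extend to coupled wave and heat systems.
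\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

In 1986, Russell \cite{Ru} reduced a control problem for Maxwell's equations to that of steering two uncoupled wave equations with one control; see also Lions \cite{Li}. Their two equations have the same speed and differ by their boundary conditions. For equations that differ only by their speeds, and a control acting in an open subset of the domain, the following is known:
\begin{itemize}
\item Haraux \cite{Ha} obtained approximate controllability results, and exact controllability on an interval or when the control acts everywhere;
\item Tebou \cite{Te} proved exact controllability in all dimensions, for arbitrary distinct constant speeds, under the geometric control condition;
\item Lazar and Zuazua \cite{LZ} and Niu \cite{Ni} treated variable speeds by microlocal methods.
\end{itemize}
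Recently, Ammari, Hassine and Tebou \cite{AHT} stabilized two plates with rigidities $c\ne d$ by a localized damping that sees only the sum of the velocities. They write one multiplier identity for each equation and combine the two so that the highest order terms cancel. What remains is $c-d$ times the quantity that the damping does not control. Their use of the condition $c\ne d$ motivates the present paper, in which a similar cancellation occurs.

When the common control is a Dirichlet boundary value, the classical results are mostly negative:
\begin{itemize}
\item two strings are never exactly controllable in the natural space, and their reachable states depend on Diophantine properties of the ratio of the speeds \cite{TW,DZ};
\item wave equations with equal speeds and zero order coupling need as many controls as equations, in any dimension \cite{LR}.
\end{itemize}
Positive results exist for equations of different types, such as a wave equation and a diffusion equation; see \cite[Section 5.2]{Ol} and the references there. The difficulty with two waves is the following. Inside the domain they have disjoint characteristic sets. On the boundary the projections of these sets overlap, so the normal derivatives of the two waves can cancel.

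Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with boundary $\Gamma$ and outer unit normal $\nu$. Given $c_1,c_2>0$, consider
\begin{equation}\label{sys}
\begin{cases}
\partial_t^2w_j-c_j^2\Delta w_j=0&\text{in }\Omega\times(0,T),\quad j=1,2,\\
w_1=w_2=v&\text{on }\Gamma\times(0,T).
\end{cases}
\end{equation}
We call \eqref{sys} \emph{exactly controllable} if, for some $T>0$, any state in $(L^2(\Omega)\times H^{-1}(\Omega))^2$ can be steered to any other by a control $v\in L^2(\Gamma\times(0,T))$. The condition $c_1\neq c_2$ is necessary, since otherwise $w_1-w_2$ does not depend on $v$. We address two questions.
\begin{itemize}
\item Can the condition $c_1\ne c_2$ alone be sufficient, as it is for internal controls, with no assumption on the size or the arithmetic nature of $c_1/c_2$?
\item If so, what property of $\Omega$ makes it sufficient?
\end{itemize}
Let us say that $\Omega$ has \emph{property} (S) if \eqref{sys} is exactly controllable for every pair $c_1\ne c_2$. To our knowledge, no domain was previously known to have this property.

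We need two geometric conditions. Put $E=\R^n\times\Lambda^2\R^n$ and $x\wedge\xi=(x_i\xi_j-x_j\xi_i)_{i<j}$. Suppose for now that $\Gamma$ is smooth, with positive principal curvatures.

\medskip\noindent
{\bf (GC).} There is a real homogeneous cubic polynomial $P$ on $E$ such that
$$p(x):=P\big(\nu(x),x\wedge\nu(x)\big)\ge0\quad\text{on }\Gamma,$$
and the set $Z=\{x\in\Gamma:p(x)=0\}$ is finite.

\medskip
A \emph{double normal} is a chord orthogonal to $\Gamma$ at both ends. Since $P$ is odd, $p$ takes opposite values at the two ends, so both lie in $Z$. Let $\ell$ be the length of the chord, and let $K_\pm>0$ be the curvature operators of $\Gamma$ at its ends, acting on the hyperplane orthogonal to it. Set
\begin{equation}\label{AB}
A=I-\ell K_-,\qquad B=I-\ell K_+.
\end{equation}

\noindent
{\bf (ND).} For every double normal, $BA$ is diagonalizable over $\R$, and neither $0$ nor $1$ is an eigenvalue.

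\medskip
For $z\in Z$, let $\Theta_z$ be the set of orthogonal projections onto $T_z\Gamma$ of the unit vectors $(z'-z)/|z'-z|$, with $z'\in Z\setminus\{z\}$. Define the finite set
$$\mathcal R=\{r>0:\ r\ne1,\ \text{and }\theta,r\theta\in\Theta_z\text{ for some }z\in Z,\ \theta\neq0\}.$$

\begin{thm}\label{main}
Let $\Gamma$ be smooth with positive principal curvatures, and assume {\bf (GC)} and {\bf (ND)}. If $c_1\ne c_2$ and $c_1/c_2\notin\mathcal R$, then \eqref{sys} is exactly controllable.
\end{thm}

The set $\mathcal R$ can be empty, and this answers the first question.

\begin{thm}\label{ell}
Let $\Omega$ be an ellipsoid with semi-axes $a_1,\dots,a_n$.
\begin{enumerate}
\item[(i)] If $a_i/a_j\notin\{1,\sqrt2\}$ for all $i\ne j$, then $\Omega$ has property {\rm(S)}.
\item[(ii)] Suppose also that, for each $i$, the numbers $|1-2a_i^2/a_j^2|$, $j\ne i$, are distinct (this is no restriction if $n=2$). Then every smooth domain in some $C^3$ neighborhood of $\Omega$ has property {\rm(S)}.
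\item[(iii)] If $n=2$ and $a_1/a_2\in\{1,\sqrt2\}$, then \eqref{sys} is not exactly controllable for any irrational $c_1/c_2$.
\end{enumerate}
In particular, an ellipse with $a_1\ge a_2$ has property {\rm(S)} if and only if $a_1/a_2\notin\{1,\sqrt2\}$.
\end{thm}

\begin{rem}
The neighborhood in {\rm(ii)} does not depend on the speeds. Property {\rm(S)} covers speeds that are arbitrarily close. It also covers the ratios for which the two equations have a common eigenfrequency.
\end{rem}

When $\Gamma$ has corners, the cubic can be strictly positive, and no other condition is needed.

\begin{thm}\label{poly}
Let $\Omega$ be a convex polytope with facet normals $\nu_1,\dots,\nu_N$. Suppose that a real homogeneous cubic $P$ on $\R^n$ satisfies $P(\nu_i)>0$ for all $i$. Then $\Omega$ has property {\rm(S)}. This applies to every simplex in dimension $n\geq2$, and to every convex quadrilateral without parallel sides.
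\end{thm}

Finally, let $D=\operatorname{diag}(c_1^2,c_2^2)$ and $V\in L^\infty(\Omega;\mathbb C^{2\times2})$.

\begin{cor}\label{coupled}
Suppose that \eqref{sys} is exactly controllable. For the boundary condition $w_1=w_2=v$, the following are equivalent:
\begin{enumerate}
\item[(a)] no Dirichlet eigenfunction $\phi$ of $-D\Delta+V^*$ has $c_1^2\partial_\nu\phi_1+c_2^2\partial_\nu\phi_2=0$ on $\Gamma$;
\item[(b)] the system $\partial_t^2w-D\Delta w+Vw=0$ is exactly controllable;
\item[(c)] for every $T>0$, the system $\partial_tw-D\Delta w+Vw=0$ can be steered from any state in $L^2(\Omega)^2$ to zero by some $v\in L^2(\Gamma\times(0,T))$.
\end{enumerate}
All three hold when $V=0$.
\end{cor}

\begin{rem}
On an interval controlled at one end, heat systems with distinct diffusion coefficients can have a positive, or even infinite, minimal control time \cite{ABGT}. By the corollary, this does not happen in a domain with property {\rm(S)} once {\rm(a)} holds.

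Our results are limited to two equations and to a control acting on all of $\Gamma$. We do not compute the control time, and we do not characterize all domains with property {\rm(S)}.
\end{rem}

Section \ref{wp} reduces the problem to a statement on quasimodes. Theorems \ref{main}, \ref{ell} and \ref{poly} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, and Corollary \ref{coupled} in Section \ref{s6}.

\section{Well-posedness and spectral reduction}\label{wp}

We write $\|\cdot\|$ for the $L^2$ norm on $\Omega$ or on a Euclidean space, and $\|\cdot\|_\Gamma$ for that of $L^2(\Gamma)$. Since $\Omega$ is convex, the Dirichlet Laplacian has domain $H^2\cap H^1_0$, and $\|u\|_{H^2}\le C\|\Delta u\|$ there \cite[Chapter 3]{Gr}. Fix $x_0\in\Omega$, so that $(x-x_0)\cdot\nu$ has a positive lower bound on $\Gamma$. For $u\in H^2\cap H^1_0$ and $f=(\Delta+k^2)u$, Rellich's identity reads
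\begin{equation}\label{rel}
\int_\Gamma(x-x_0)\cdot\nu\,|\partial_\nu u|^2=2\|\nabla u\|^2+\Re\int_\Omega f\,\big(2(x-x_0)\cdot\nabla\bar u+n\bar u\big).
\end{equation}

Let $\varphi_j$ solve $\partial_t^2\varphi_j-c_j^2\Delta\varphi_j=0$ with $\varphi_j|_\Gamma=0$. The energy
$$\mathcal E=\frac12\sum_{j=1}^2\big(\|\nabla\varphi_j\|^2+c_j^{-2}\|\partial_t\varphi_j\|^2\big)$$
is conserved, and the same multiplier gives $\int_0^T\|\partial_\nu\varphi_j\|_\Gamma^2\,dt\le C_T\mathcal E$. Hence \eqref{sys} is well posed by transposition, and its dual observation is $c_1^2\partial_\nu\varphi_1+c_2^2\partial_\nu\varphi_2$. We may multiply each $\varphi_j$ by a nonzero constant. By duality \cite{Li}, exact controllability in time $T$ is therefore equivalent to
\begin{equation}\label{obs}
\mathcal E\le C\int_0^T\|\partial_\nu\varphi_1-\partial_\nu\varphi_2\|_\Gamma^2\,dt.
\end{equation}

\begin{lem}[{\cite[Theorem 1.3]{RTTT}}]\label{packet}
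Let $\mathcal A$ be skew-adjoint with compact resolvent, and let $\mathcal C$ be an admissible observation operator. The pair is exactly observable in some time if and only if there are $\varepsilon,\delta>0$ with the following property: $\|\mathcal Cz\|\ge\delta\|z\|$ whenever $\tau\in\R$ and $z$ is a combination of eigenvectors with eigenvalues in $i(\tau-\varepsilon,\tau+\varepsilon)$.
\end{lem}

Suppose that \eqref{sys} is not exactly controllable. Lemma \ref{packet} gives sequences $\varepsilon\to0$, $\tau$, $u_1$, $u_2$, whose index we omit. By conjugation we may take $\tau>0$, and $\tau$ stays away from $0$. Each $u_j$ is a combination of Dirichlet eigenfunctions of $-\Delta$ whose eigenvalues satisfy $|c_j\sqrt\lambda-\tau|<\varepsilon$. With the notation
$$h=1/\tau,\quad\kappa_j=1/c_j,\quad k_j=\kappa_j/h,\quad f_j=(\Delta+k_j^2)u_j,\quad g_j=\partial_\nu u_j,$$
we have
\begin{equation}\label{qm}
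\|\nabla u_1\|^2+\|\nabla u_2\|^2=1,\quad\|u_j\|=O(h),\quad\|f_j\|\to0,\quad\|g_1-g_2\|_\Gamma\to0.
\end{equation}
By \eqref{rel}, the $g_j$ are bounded in $L^2(\Gamma)$, and
\begin{equation}\label{low}
\liminf\|g_1\|_\Gamma>0.
\end{equation}
We prove Theorems \ref{main} and \ref{poly} by contradicting \eqref{low}. Subsequences are extracted without further mention.

\section{Proof of Theorem \ref{main}}\label{s3}

\noindent{\bf Methodology of the proof.} The vector fields $\partial_i$ and $x_i\partial_j-x_j\partial_i$ commute with $\Delta$. Any polynomial in them therefore gives one boundary identity for each equation. We subtract the two identities (compare \cite{AHT}). For a cubic, the terms with tangential derivatives cancel, and we are left with $k_1^2-k_2^2$ times the integral of $p|g_1|^2$.

Step 1 carries this out at bounded frequencies. Steps 2 and 3 do so at high frequencies, and show that $g_1$ concentrates at the ends of double normals. Steps 4 and 5 exclude this concentration.

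\step{STEP 1: The cubic identity at bounded frequencies.}
If $\tau$ is bounded, the $u_j$ lie in a fixed finite dimensional space of smooth functions. Their limits, still denoted $u_j$, satisfy
$$(\Delta+k_j^2)u_j=0,\qquad u_j|_\Gamma=0,\qquad\partial_\nu u_1=\partial_\nu u_2=g,\qquad k_1\ne k_2.$$
Define $\mathcal P$ by replacing the variables of $P$ by the corresponding vector fields, in any order. Then $\mathcal Pu_j$ solves the same Helmholtz equation as $u_j$. Green's formula gives
$$\int_\Gamma(\mathcal Pu_j)\,\bar g=0,\qquad j=1,2.$$
The function $e=u_1-u_2$ has zero Cauchy data, and $\Delta e=k_2^2u_2-k_1^2u_1$ vanishes on $\Gamma$. So all derivatives of $e$ of order at most two vanish on $\Gamma$. Consequently, on $\Gamma$,
$$\mathcal Pe=p\,\partial_\nu^3e=p\,\partial_\nu\Delta e=(k_2^2-k_1^2)\,p\,g.$$
Subtracting the two identities, we obtain
\begin{equation}\label{cubic}
(k_2^2-k_1^2)\int_\Gamma p\,|g|^2=0.
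\end{equation}
By {\bf (GC)}, $g=0$, which contradicts \eqref{low}. From now on $h\to0$.

\step{STEP 2: The boundary measure.}
The facts in this step are versions of results of G\'erard and Leichtnam \cite{GL}; we include the proofs. We use the standard semiclassical calculus \cite{Zw}. Fix $j$ and drop it from the notation. Spectral localization and elliptic regularity give
\begin{equation}\label{hs}
\|u\|_{H^s}=O(h^{1-s}),\qquad\|f\|_{H^s}=o(h^{-s}),\qquad s=0,1,2,\dots
\end{equation}

Take vector fields $X_1,\dots,X_s$ on $\Gamma$, extend them to a collar independently of the normal variable, and cut them off. The function $u'=h^sX_1\cdots X_su$ vanishes on $\Gamma$, and \eqref{hs} shows that $\nabla u'$ and $(\Delta+k^2)u'$ are bounded in $L^2$. By \eqref{rel}, $h^sX_1\cdots X_sg$ is bounded in $L^2(\Gamma)$. Hence $g$ has a semiclassical measure $\mu$ on $T^*\Gamma\simeq T\Gamma$, of total mass $\lim\|g\|_\Gamma^2$, and differential operators may be used to test it. By \eqref{qm}, \emph{the measure $\mu$ is the same for $j=1$ and $j=2$.}

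We claim that
\begin{equation}\label{supp}
\supp\mu\subset\{(x,\eta):|\eta|\le\kappa\}.
\end{equation}
Let $\Lambda$ be a tangential operator whose symbol is compactly supported in $\{|\eta|>\kappa\}$, cut off to a thin collar. Then $(\Delta+k^2)\Lambda u$ is bounded in $L^2$, so
$$\|\nabla\Lambda u\|^2=\kappa^2h^{-2}\|\Lambda u\|^2+O(h).$$
The sharp G\aa rding inequality in the tangential variables bounds the left side from below by $(\kappa^2+c)h^{-2}\|\Lambda u\|^2-Ch$, with $c>0$. Therefore $\|\nabla\Lambda u\|\to0$. Now \eqref{rel} gives $\Lambda g\to0$, which proves \eqref{supp}.

For $b\in C^1(E)$ and $|\eta|\le\kappa$, put $a(x,\xi)=b(\xi,x\wedge\xi)$, $\zeta=\sqrt{\kappa^2-|\eta|^2}$, and
$$\delta_\kappa a(x,\eta)=\frac12\int_{-1}^1\nu\cdot\nabla_\xi a(x,\eta+s\zeta\nu)\,ds.$$
For $\zeta>0$ this equals $[a(x,\eta+\zeta\nu)-a(x,\eta-\zeta\nu)]/(2\zeta)$. We claim that
\begin{equation}\label{I}
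\int\delta_\kappa a\,d\mu=0.
\end{equation}
By \eqref{supp} and $C^1$ approximation, we may assume that $b$ is a polynomial. Replace its variables by $h/i$ times the corresponding vector fields. The resulting operator $\mathcal B$ commutes with $\Delta$ and has principal symbol $a$. Green's formula and \eqref{hs} give
$$h^{-1}\int_\Gamma(\mathcal Bu)\,\bar g=h^{-1}\int_\Omega\big((\mathcal Bu)\bar f-(\mathcal Bf)\bar u\big)\longrightarrow0.$$
In the collar, division with respect to the normal derivative yields
$$\mathcal B=\mathcal Q\,(h^2\Delta+\kappa^2)+\mathcal B_1\tfrac hi\partial_\nu+\mathcal B_0.$$
Here $\mathcal Q,\mathcal B_1,\mathcal B_0$ are semiclassical differential operators, and the last two are tangential. Evaluating symbols at $\eta\pm\zeta\nu$ shows that $\mathcal B_1$ has principal symbol $\delta_\kappa a$ on $\Gamma$. By \eqref{hs} and the trace theorem,
$$h^{-1}\mathcal Bu=h\mathcal Qf-i\mathcal B_1g=-i\mathcal B_1g+o(1)\quad\text{in }L^2(\Gamma).$$
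This proves \eqref{I}.

\step{STEP 3: Concentration on double normals.}
Take $b=P$. Then $a$ is a homogeneous cubic in $\xi$, so
$$\delta_\kappa a(x,\eta)=\nu\cdot\nabla_\xi a(x,\eta)+(\kappa^2-|\eta|^2)\,p(x).$$
Subtracting \eqref{I} for $\kappa_1$ and $\kappa_2$ gives $(\kappa_1^2-\kappa_2^2)\int p\,d\mu=0$. Thus $\mu$ lies over the finite set $Z$.

Let $(z,\eta)\in\supp\mu$ and $\kappa\in\{\kappa_1,\kappa_2\}$. We show that $\eta\in\kappa\Theta_z$. Note that, for $\xi\ne0$, the vector $(\xi,x\wedge\xi)$ determines the line $x+\R\xi$.

Suppose first that $|\eta|<\kappa$ and $\eta\notin\kappa\Theta_z$. Put $\xi^0=\eta-\zeta\nu(z)$. The line $z+\R\xi^0$ meets $Z$ only at $z$. Choose $b\ge0$, positive at $(\xi^0,z\wedge\xi^0)$ and supported near that point. For $x\in Z$, the function $a(x,\cdot)$ vanishes unless $x=z$, and $a(z,\cdot)$ is supported in $\{\xi\cdot\nu(z)<0\}$. Hence $\delta_\kappa a\le0$ on $\supp\mu$, with strict inequality at $(z,\eta)$. This contradicts \eqref{I}. In particular, $\supp\mu\cap\{|\eta|<\kappa\}$ is finite.

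Suppose next that $|\eta|=\kappa$. The tangent line $z+\R\eta$ meets $\Gamma$ only at $z$. Choose $b_0\ge0$, positive at $(\eta,z\wedge\eta)$ and supported near that point, and take $b=(\xi\cdot\nu(z))\,b_0$. By the finiteness just proved, only points $(z,\eta')$ with $|\eta'|=\kappa$ contribute to \eqref{I}. At these points $\delta_\kappa a=b_0(\eta',z\wedge\eta')$, and we again contradict \eqref{I}.

Thus $\eta\in\kappa_1\Theta_z\cap\kappa_2\Theta_z$. Since $c_1/c_2\notin\mathcal R\cup\{1\}$, we get $\eta=0$. So $\mu$ is a finite sum of atoms at points $(z,0)$. For such an atom, use the first test function once more, with $\xi^0=-\kappa\nu(z)$. The negative contribution of $(z,0)$ can be balanced only by an atom $(z',0)$ with $z'\in z+\R\nu(z)$ and $\nu(z')=-\nu(z)$. Hence $z$ is an end of a double normal.

\step{STEP 4: Transfer between the ends of a double normal.}
We describe the concentration by a two-microlocal measure, in the spirit of \cite{FK}. Let $d=n-1$. For $\rho=(y_0,\eta_0)\in\R^{2d}$ set
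$$e_\rho(y)=(\pi h)^{-d/4}e^{i\eta_0\cdot(y-y_0)/h-|y-y_0|^2/(2h)},\qquad\mathcal Tq(\rho)=(2\pi h)^{-d/2}\langle q,e_\rho\rangle.$$
The map $\mathcal T:L^2(\R^d)\to L^2(\R^{2d})$ is an isometry. Call a bounded sequence $q$ \emph{concentrated} if $\int_{|\rho|>\delta}|\mathcal Tq|^2\to0$ for every $\delta>0$. In that case
\begin{equation}\label{conc}
\mathrm{Op}_h(b)q=b(0)q+o(1)
\end{equation}
for every symbol $b$ that is bounded with all its derivatives.

The \emph{profile} $Q$ of a concentrated sequence is the weak limit of $h^{d/4}q(\sqrt h\,\cdot)$. Dilate the measures $|\mathcal Tq|^2d\rho$ by $h^{-1/2}$, and take their weak limit on the compactification of $\R^{2d}$ by a sphere at infinity. Let $m$ be the part of the limit carried by that sphere. The dilated densities converge pointwise and boundedly to the density of $Q$ for $h=1$. Therefore
\begin{equation}\label{mass}
\lim\|q\|^2=\|Q\|^2+m(S^{2d-1}).
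\end{equation}
Let $\mathcal WQ$ be the Wigner function of $Q$, so that $\|\mathcal WQ\|=(2\pi)^{-d/2}\|Q\|^2$. Define $\sigma[q]$ as the sum of $m$ and the radial projection of $|\mathcal WQ|^2d\rho$ onto $S^{2d-1}$. This finite measure vanishes only if $q\to0$. It does not change if we add $o(1)$ to $q$, or multiply $q$ by a convergent sequence of numbers of modulus one. An invertible linear map $L$ acts on the sphere by $\rho\mapsto L\rho/|L\rho|$.

Let $\phi,\psi$ be smooth real functions on $\R^d$, constant outside a compact set, with $\nabla\phi(0)=\nabla\psi(0)=0$ and $\sup|\nabla\phi|\sup|\nabla\psi|\le1/2$. Put
$$\Phi(y,\xi)=y\cdot\xi+\phi(y)\psi(\xi)-\phi(0)\psi(0),\qquad Sq(\xi)=(2\pi h)^{-d/2}\int e^{-i\Phi(y,\xi)/h}q(y)\,dy.$$
By the contraction principle, $\mathcal K:(y,\Phi_y)\mapsto(\xi,-\Phi_\xi)$ is a bi-Lipschitz diffeomorphism of $\R^{2d}$. It is symplectic and fixes $0$.

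\begin{lem}\label{transfer}
The operators $S$ are uniformly bounded on $L^2$. If $q$ is concentrated, so is $Sq$, and $\sigma[Sq]=\mathcal K'(0)_*\sigma[q]$.
\end{lem}

\begin{proof}
We start with a standard almost diagonalization estimate (compare \cite{CNR}). Let $\rho=(y_0,\eta_0)$ and $\rho'=(\xi_0,t_0)$. In $\langle Se_\rho,e_{\rho'}\rangle$, substitute $(y,\xi)=(y_0,\xi_0)+\sqrt h\,(Y,\Xi)$. All derivatives of $\Phi$ of order at least two are bounded. So the integral is the Fourier transform of a function in a bounded subset of the Schwartz space, evaluated at $h^{-1/2}(\Phi_y-\eta_0,\Phi_\xi+t_0)|_{(y_0,\xi_0)}$. As $\mathcal K$ is Lipschitz, for every $M$,
$$|\langle Se_\rho,e_{\rho'}\rangle|\le C_M\big(1+h^{-1/2}|\rho'-\mathcal K(\rho)|\big)^{-M}.$$
The kernel of $\widetilde S=\mathcal TS\mathcal T^*$ is $(2\pi h)^{-d}\langle Se_\rho,e_{\rho'}\rangle$. Schur's test shows that $S$ is bounded and preserves concentration. It also gives, for bounded Lipschitz $a$,
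\begin{equation}\label{comm}
\|a\,\widetilde S-\widetilde S\,(a\circ\mathcal K)\|\le C\sqrt h\,\mathrm{Lip}(a).
\end{equation}

Next, write $\Phi(y,\xi)-\Phi(y',\xi)=(y-y')\cdot(\xi+\psi(\xi)N)$, where $N$ is the mean of $\nabla\phi$ on $[y,y']$. Taking $\xi+\psi(\xi)N$ as a new variable shows that $S^*S$ is pseudodifferential, with amplitude $(1+N\cdot\nabla\psi)^{-1}$. This amplitude equals $1$ at $y=y'=0$. By \eqref{conc},
\begin{equation}\label{iso}
\|Sq\|=\|q\|+o(1)\quad\text{for every concentrated }q.
\end{equation}

After the scaling by $\sqrt h$, the phase of $S$ converges locally to the quadratic part of $\Phi$. Let $\mathcal M$ be the unitary operator with that quadratic phase. The adjoint of the scaled $S$, applied to $\chi\in C_c^\infty$, converges pointwise to $\mathcal M^*\chi$. It decays rapidly and uniformly in $Y$, because the $\Xi$-gradient of the phase is $Y+O(1)$ on $\supp\chi$. So the convergence holds in $L^2$, and the profile of $Sq$ is $\mathcal MQ$. By metaplectic covariance \cite[Chapter 4]{Fo}, $\mathcal W(\mathcal MQ)=(\mathcal WQ)\circ\mathcal K'(0)^{-1}$.

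It remains to identify the measure at infinity $m'$ of $Sq$. Let $a$ be real and Lipschitz on the sphere. Set $a_R(\rho)=a(\rho/|\rho|)\chi(|\rho|/(R\sqrt h))$, where $\chi$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. The sequence $\mathcal T^*(a_R\circ\mathcal K)\mathcal Tq$ is concentrated, since $\mathcal T\mathcal T^*$ has a Gaussian kernel. Hence \eqref{comm} and \eqref{iso} give
$$\|a_R\mathcal TSq\|\le\|(a_R\circ\mathcal K)\mathcal Tq\|+C/R+o(1).$$
Let $h\to0$ and then $R\to\infty$. Since $q$ is concentrated and $\mathcal K(\rho)=\mathcal K'(0)\rho+O(|\rho|^2)$, we get $m'\le\mathcal K'(0)_*m$. The two measures have the same mass by \eqref{mass} and \eqref{iso}, so they are equal.
\end{proof}

Now fix a double normal. Choose coordinates $x=(y,x_n)$ in which its ends are $(0,\pm\ell/2)$. Near them, $\Gamma$ is the graph of
$$\phi_\pm(y)=\pm\tfrac12\big(\ell-K_\pm y\cdot y\big)+O(|y|^3).$$
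With a cutoff $\chi$ of small support, equal to $1$ near $0$, put
$$q_\pm(y)=\chi(y)\,g_j(y,\phi_\pm(y))\sqrt{1+|\nabla\phi_\pm(y)|^2}.$$
These sequences are concentrated by Step 3. By \eqref{qm}, $\sigma_\pm=\sigma[q_\pm]$ does not depend on $j$.

Let $\kappa=\pm\kappa_j$ and $\psi(\xi)=\kappa\sqrt{1-|\xi|^2/\kappa^2}$. For small $\xi$, Green's formula gives
\begin{equation}\label{green}
(2\pi h)^{-d/2}\int_\Gamma g_j\,e^{-i(y\cdot\xi+x_n\psi(\xi))/h}=(2\pi h)^{-d/2}\int_\Omega f_j\,e^{-i(y\cdot\xi+x_n\psi(\xi))/h}.
\end{equation}
By Plancherel's theorem in $y$, the right side has $L^2_\xi$ norm at most $\int\|f_j(\cdot,x_n)\|\,dx_n$, which tends to $0$.

Modify $\phi_\pm$ outside $\supp\chi$, and $\psi$ outside a small ball, so that Lemma \ref{transfer} applies. Let $S_\pm$ and $\mathcal K_\pm$ be the resulting operators and maps. Apply $\chi_0(hD_\xi)\chi_0(\xi)$ to \eqref{green}, where $\chi_0=1$ near $0$ and $\chi_0$ has very small support. On the part of $\Gamma$ not accounted for by $q_\pm$, $|y|$ is bounded below. There the phase gradient $y+x_n\nabla\psi(\xi)$ stays away from $0$, so that part contributes $O(h^\infty)$. Removing the cutoffs by \eqref{conc}, we find
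$$e^{-i\kappa\ell/(2h)}S_+q_++e^{i\kappa\ell/(2h)}S_-q_-\longrightarrow0.$$
By Lemma \ref{transfer}, $\mathcal K_+'(0)^{-1}\mathcal K_-'(0)$ maps $\sigma_-$ to $\sigma_+$. With $t=\ell/\kappa$, this linear map $L_t:(y_-,\eta_-)\mapsto(y_+,\eta_+)$ is determined by
$$\xi=\eta_--\kappa K_-y_-=\eta_++\kappa K_+y_+,\qquad y_+=y_-+t\xi.$$
In the notation \eqref{AB}, it reads
\begin{equation}\label{L}
t\eta_-=y_+-Ay_-,\qquad t\eta_+=By_+-y_-.
\end{equation}
We have proved that
\begin{equation}\label{four}
(L_t)_*\sigma_-=\sigma_+\quad\text{for the four values }t=\pm t_1,\ \pm t_2,\qquad t_j=\ell c_j.
\end{equation}

\step{STEP 5: Completion of the proof.}
We show that \eqref{four} forces $\sigma_\pm=0$. Since $ABA$ is symmetric, distinct eigenspaces of $BA$ are $A$-orthogonal. By {\bf (ND)}, there is thus an invertible matrix $U$ whose columns are $A$-orthogonal eigenvectors of $BA$. Substitute
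$$(y_-,\eta_-)\to(Uy_-,U^{-T}\eta_-),\qquad(y_+,\eta_+)\to(U^{-T}y_+,U\eta_+).$$
This preserves the form of \eqref{L}, and replaces $A$ and $B$ by the diagonal matrices $U^TAU$ and $U^{-1}BU^{-T}$. So the maps $L_t$ split simultaneously into blocks
$$\begin{pmatrix}\alpha&t\\(\alpha\beta-1)/t&\beta\end{pmatrix},\qquad\alpha\beta\notin\{0,1\}.$$
Suppose $\sigma_-\ne0$. For some block, the set where the corresponding pair of coordinates is nonzero has positive measure. Restrict to this set and project. We obtain \eqref{four} for that single block, still called $L_t$, with nonzero measures on the real projective line.

The group generated by the matrices $L_{t'}^{-1}L_t$ preserves $\sigma_-$. We use Furstenberg's lemma \cite{Fu}: if an unbounded subgroup of $SL_2(\R)$ preserves a finite measure on the projective line, that measure is carried by at most two points. A bounded subgroup preserves a positive definite quadratic form, hence its two complex isotropic lines. In both cases our group preserves a set $F$ of one or two lines in $\mathbb C^2$. Thus $L_tF$ is the same set for the four values of $t$. Consider
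$$M_t=L_{-t}^{-1}L_t=\begin{pmatrix}2\alpha\beta-1&2\beta t\\2\alpha(\alpha\beta-1)/t&2\alpha\beta-1\end{pmatrix}.$$

Suppose $\alpha\beta\neq1/2$. Each line of $F$ is fixed by $M_t^2=(\operatorname{tr}M_t)M_t-I$, hence by $M_t$. Its slope $s$ is therefore finite and satisfies
$$s^2t^2=\alpha(\alpha\beta-1)/\beta\ne0\qquad\text{for }t=t_1\text{ and }t=t_2.$$
This is impossible, since $t_1^2\neq t_2^2$.

Suppose $\alpha\beta=1/2$. Then $M_{t_1}^{-1}M_{t_2}=\operatorname{diag}(t_1/t_2,t_2/t_1)$, so $F$ consists of coordinate axes. The images of the axes under $L_t$ have slopes $(\alpha\beta-1)/(\alpha t)$ and $\beta/t$. Each takes four distinct values as $t$ varies, while $L_tF$ has at most two elements. This is again impossible.

Hence $\sigma_\pm=0$ and $q_\pm\to0$ for every double normal. By Step 3, $\mu=0$, which contradicts \eqref{low}. \qed

\section{Proof of Theorem \ref{ell}}\label{s4}

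\noindent{\bf Step 1: Ellipsoids.}
Let $\Omega=\{\sum x_i^2/a_i^2<1\}$. On $\Gamma$ we have $x_i=a_i^2\nu_i/H$, where $H=(\sum a_i^2\nu_i^2)^{1/2}$. Choose
$$P_0(\xi,\omega)=\sum_{i<j}(a_i^2-a_j^2)\,\xi_i\xi_j\omega_{ij},\qquad\text{so that}\qquad p_0=H^{-1}\sum_{i<j}(a_i^2-a_j^2)^2\nu_i^2\nu_j^2.$$
Thus {\bf (GC)} holds, and $Z$ consists of the $2n$ vertices, which are nondegenerate minima of $p_0$. The double normals are the axes. For the $i$th axis, $\ell=2a_i$ and the principal curvatures are $a_i/a_j^2$. The eigenvalues of $BA$ are $(1-2a_i^2/a_j^2)^2$, $j\neq i$, so {\bf (ND)} holds. At an end $z$ of this axis, $\Theta_z$ consists of $0$ and exactly one vector in each of the directions $\pm e_j$, $j\ne i$. Hence $\mathcal R=\emptyset$, and (i) follows from Theorem \ref{main}.

\step{Step 2: Nearby domains.}
Double normals are critical points of the chord length. At an axis of the ellipsoid, the Hessian is $\ell^{-1}\left(\begin{smallmatrix}A&-I\\-I&B\end{smallmatrix}\right)$. It is invertible because $1$ is not an eigenvalue of $BA$. So a nearby domain has a double normal near each axis. Let $z_i$ be its end near $a_ie_i$.

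The vector $\zeta_i=(\nu(z_i),z_i\wedge\nu(z_i))$ is close to $(e_i,0)$, and the corresponding vector at the other end is $-\zeta_i$. Choose a linear map $N$ of $E$, close to the identity, with $N\zeta_i=(e_i,0)$ for all $i$. Put $P=P_0\circ N$. Both $P_0$ and $\nabla P_0$ vanish at $\pm(e_i,0)$. Hence $p$ and its gradient vanish at the $2n$ ends. Moreover $p$ is $C^2$ close to $p_0$, once the two boundaries are identified. It follows that $p>0$ everywhere else, which is {\bf (GC)}.

The eigenvalues of $BA$ are simple for the ellipsoid. They remain real, simple and different from $0$ and $1$, so {\bf (ND)} holds. The nonzero elements of each $\Theta_z$ still point in distinct directions, so $\mathcal R=\emptyset$. This proves (ii).

\step{Step 3: The disc.}
Let $c_1/c_2$ be irrational. The radial eigenfunctions of the unit disc have frequencies $j_m=(m-\frac14)\pi+o(1)$. Normalize them so that their normal derivative equals $1$. By \eqref{rel} they all have the same energy. Kronecker's theorem gives a sequence of pairs $(m,l)$ with $c_1j_m-c_2j_l\to0$. The corresponding time-harmonic solutions violate \eqref{obs} for every $T$.

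\step{Step 4: The ellipse with axis ratio $\sqrt2$.}
By scaling, take $\Omega=\{(y,z):y^2/2+z^2<1\}$. Its minor axis is a confocal resonator, and we use the classical Hermite beams of such resonators \cite{BG}. Let $H_m$ be the normalized Hermite functions, and let $q$ be a real finite combination of the $H_{4l}$. With an even cutoff $\chi$ equal to $1$ near $0$, put, for large $k$,
$$u(y,z)=\frac{k^{-3/4}}{\sqrt{2\pi}}\int e^{i\sqrt k\,y\Xi}\sin\big(z\sqrt{k^2-k\Xi^2}\big)\,\hat q(\Xi)\,\chi(k^{-1/8}\Xi)\,d\Xi.$$
Then $(\Delta+k^2)u=0$. Write $Y=\sqrt k\,y$. Expanding the square root gives $u=k^{-3/4}\Im(e^{ikz}v_k(Y,z))$, where $v_k(\cdot,z)\to e^{-izD_Y^2/2}q$ in the Schwartz space. The convergence is uniform for $|z|\le1$, and also holds for $z$-derivatives.

On the upper half of $\Gamma$ we have $kz=k-Y^2/4+O(Y^4/k)$. The explicit free Schr\"odinger evolution of the Hermite functions gives
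$$e^{-iY^2/4}e^{-iD_Y^2/2}H_m=2^{-1/4}e^{-i(2m+1)\pi/8}H_m(Y/\sqrt2).$$
Let $G=\sum\gamma_lH_{4l}$ be a real finite sum, and take $q=\sum(-1)^l\gamma_lH_{4l}$. If $k\to\infty$ with $e^{ik}\to e^{i\pi/8}$, we obtain
\begin{equation}\label{beam}
k\|u\|_\Gamma+\|u\|_{H^1(\Gamma)}\to0,\qquad\partial_\nu u=\operatorname{sgn}(z)\,(k/2)^{1/4}G\big(\sqrt{k/2}\,y\big)+o(1)\ \text{ in }L^2(\Gamma).
\end{equation}
For the tangential derivative, note that differentiation along $\Gamma$ costs only a factor $\sqrt k\,(1+|Y|)$.

As $c_1/c_2$ is irrational, we can choose $\tau\to\infty$ such that $k_j=\tau/c_j$ satisfies $e^{ik_j}\to e^{i\pi/8}$ for both $j$. Let $u_j$ be the corresponding beams. The waves $e^{i\tau t}u_j$ have boundary values tending to $0$ in $H^1(\Gamma\times(0,T))$.

We now use \cite[Theorem 2.1]{LLT}. It states that Dirichlet data in $H^1(\Gamma\times(0,T))$ and compatible initial data in $H^1\times L^2$ produce a finite energy solution with normal derivative in $L^2$, depending continuously on the data. Subtract from $e^{i\tau t}u_j$ the solution with the same boundary values, harmonic initial position and zero initial velocity. This gives solutions $\varphi_j$ that vanish on $\Gamma$, and the normal derivatives change only by $o(1)$.

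If \eqref{obs} held, then \eqref{beam} and the bound $\int_0^T\|\partial_\nu\varphi_1\|_\Gamma^2\le C_T\mathcal E$ would give
\begin{equation}\label{dil}
\|G\|\le C\|G-\mathcal D_sG\|,\qquad\mathcal D_sG=s^{1/2}G(s\,\cdot),\quad s=\sqrt{c_1/c_2}.
\end{equation}
By density, \eqref{dil} would hold for every real $G\in L^2(\R)$ with $\hat G=G$.

Let $\gamma$ be any dilate of $|Y|^{-1/2}\mathbf 1_{\{1<|Y|<R\}}$, normalized in $L^2$. Then $\|\gamma-\mathcal D_{s^{\pm1}}\gamma\|=O((\log R)^{-1/2})$. The function $G=\gamma+\hat\gamma$ is real, satisfies $\hat G=G$, and obeys the same bound. For fixed $R$, a large enough dilation makes $\langle\gamma,\hat\gamma\rangle$ small, so that $\|G\|\ge1$. Letting $R\to\infty$ contradicts \eqref{dil}. This proves (iii). \qed

\section{Proof of Theorem \ref{poly}}\label{s5}

First order multipliers with constant coefficients were used on triangles by Christianson \cite{Ch}. We need the third order multiplier $P(\partial)$. Near an edge, eigenfunctions are not smooth enough for the computation that led to \eqref{cubic}. We shall instead extend $u_j$ by zero and obtain the identity from outside $\Omega$. We start from \eqref{qm}; the argument covers bounded and unbounded $\tau$ together. Let $\Gamma_i$ be the facet with normal $\nu_i$. Since $P$ is odd and $P(\nu_i)>0$, no two facets are parallel.

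\step{Step 1: Estimates near a facet.}
Fix $i$ and drop the index $j$. Let $t\in(0,t_*)$ be the distance from a point of $\Omega$ to the hyperplane of $\Gamma_i$, and let $\Omega_t$ be the section of $\Omega$ at distance $t$. We claim that
\begin{equation}\label{layer}
r(t):=\|u\|_{L^2(\Omega_t)}\le Ct,\qquad\|g\|_{H^{1/4}(\Gamma_i)}\le Ch^{-1/4}.
\end{equation}
Use the multipliers $\bar u$ and $\partial_t\bar u$ on the part of $\Omega$ at distance less than $t$ from the hyperplane. They show that $(r^2)'$ is absolutely continuous and that, for almost every $t$,
\begin{gather*}
\tfrac12(r^2)''=\int_{\Omega_t}\big(|\nabla u|^2-k^2|u|^2+\Re f\bar u\big),\\
\Big|\int_{\Omega_t}\big(2|\partial_tu|^2-|\nabla u|^2+k^2|u|^2\big)\Big|\le\|g\|_\Gamma^2+2\|f\|\|\nabla u\|\le C_1^2.
\end{gather*}
Since $(r')^2\le\int_{\Omega_t}|\partial_tu|^2$, it follows that, where $r>0$,
$$rr''\ge(r')^2-C_1^2-r\|f\|_{L^2(\Omega_t)}.$$
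Thus $r''\ge-\|f\|_{L^2(\Omega_t)}$ as long as $r'\ge C_1$. If $r'$ exceeded $C_1+\int_0^{t_*}\|f\|_{L^2(\Omega_t)}dt$ at a point where $r>0$, it would stay above $C_1$ afterwards. This contradicts $r(t_*)=0$. As $r(0)=0$, the first bound in \eqref{layer} follows.

Consequently $\|u\|_{L^2(t<3h)}\le Ch^{3/2}$. Caccioppoli's inequality then gives $\|\nabla u\|_{L^2(t<2h)}\le Ch^{1/2}$. For a cutoff $\chi$ supported in $(-2,2)$ and equal to $1$ near $0$, convexity yields
$$\|\chi(t/h)u\|_{H^2}\le C\|\Delta(\chi(t/h)u)\|\le Ch^{-1/2}.$$
Hence $\|g\|_{H^{1/2}(\Gamma_i)}\le Ch^{-1/2}$, and interpolation completes the proof of \eqref{layer}.

\step{Step 2: Subtracting the two equations.}
Put $U_j(X)=h^{(n-3)/2}u_j(hX)$ in $\Omega/h$, and $U_j=0$ outside. Let $G_j$ be the surface measure on $\Gamma/h$ with density $\partial_\nu U_j$. This density has $L^2$ norm $\|g_j\|_\Gamma$. In $\R^n$,
\begin{equation}\label{ext}
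(\Delta+\kappa_j^2)U_j=F_j-G_j,\qquad\|U_j\|\le Ch^{-1/2},\qquad\|F_j\|=h^{1/2}\|f_j\|.
\end{equation}
Write $G_1=\sum_iG^i$, where $G^i$ is carried by $\Gamma_i/h$ and has density $\gamma_i$. Extension by zero from a facet to its hyperplane is bounded on $H^{1/4}$. By \eqref{layer} and scaling, $\gamma_i$ is therefore bounded in $H^{1/4}(\R^{n-1})$.

Let $J=(1-\Delta)^{-1}$ and $\lambda_j=1+\kappa_j^2$. Using \eqref{ext} twice, we get
$$U_j=(J+\lambda_jJ^2)(G_j-F_j)+\lambda_j^2J^2U_j.$$
We have $F_j\to0$ in $L^2$ and $G_1-G_2\to0$ in $H^{-1}$. So the most singular terms $JG_j$ cancel in the difference, and
\begin{equation}\label{diff}
U_1-U_2=(\kappa_1^2-\kappa_2^2)J^2G_1+\lambda_1^2J^2U_1-\lambda_2^2J^2U_2+o(1)\quad\text{in }L^2(\R^n).
\end{equation}

Choose $\varrho_i\in C_c^\infty(\{|X|<1,\ X\cdot\nu_i>0\})$, nonnegative and of integral $1$. For $0<\delta<1$ set
$$\varrho_{i,\delta}=\delta^{-n}\varrho_i(\cdot/\delta),\qquad\Psi_\delta=\sum_i\varrho_{i,\delta}*G^i,\qquad\mathcal N=P(\partial)J^2.$$
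By convexity, $\Psi_\delta$ is supported outside $\overline\Omega/h$, where $U_1-U_2=0$. For fixed $\delta$ it is bounded in $H^3$. Pairing \eqref{diff} with $P(\partial)\Psi_\delta$ gives
\begin{equation}\label{pair}
(\kappa_1^2-\kappa_2^2)\langle\mathcal NG_1,\Psi_\delta\rangle+\lambda_1^2\langle\mathcal NU_1,\Psi_\delta\rangle-\lambda_2^2\langle\mathcal NU_2,\Psi_\delta\rangle\longrightarrow0.
\end{equation}
The symbol of $\mathcal N$ is $-iP(\xi)\langle\xi\rangle^{-4}$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. It is purely imaginary.

\step{Step 3: The volume terms.}
Let $t$ now be the signed distance to the hyperplane of $\Gamma_i/h$. By \eqref{layer}, $e^{-|t|/2}U_j$ is bounded in $L^2$. The kernel of $J$ is integrable against $e^{|X|/2}$, so $JU_j$ and $J^2U_j$ obey the same weighted bound. Interior elliptic estimates in slabs then bound $J^2U_j$ in $H^4(|t|<2)$, and hence $\mathcal NU_j$ in $H^1(|t|<2)$.

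The trace of $\mathcal NU_j$ on the hyperplane is thus bounded in $L^2$. It changes by $O(\delta^{1/2})$ under a translation of length at most $\delta$. Therefore
$$\langle\mathcal NU_j,\Psi_\delta\rangle=\langle\mathcal NU_j,G_j\rangle+O(\delta^{1/2})+o(1).$$
By \eqref{ext} and the imaginary symbol of $\mathcal N$, we have $\Re\langle\mathcal NU_j,G_j\rangle=\Re\langle\mathcal NU_j,F_j\rangle\to0$. Hence
\begin{equation}\label{vol}
\Re\langle\mathcal NU_j,\Psi_\delta\rangle=O(\delta^{1/2})+o(1).
\end{equation}

\step{Step 4: The surface terms.}
Let $l\ne i$. Choose linear coordinates $\xi=(\xi'',\alpha,\beta)$ in which the orthogonal projections of $\xi$ onto $\nu_l^\perp$ and $\nu_i^\perp$ are $(\xi'',\alpha)$ and $(\xi'',\beta)$. Then $|\widehat{G^l}|=|\hat\gamma_l(\xi'',\alpha)|$ and $|\widehat{G^i}|=|\hat\gamma_i(\xi'',\beta)|$. The kernel $|\alpha|^{-1/4}(|\alpha|+|\beta|)^{-3/4}$ is bounded on $L^2(\R)$, by Schur's test with weight $|\cdot|^{-1/2}$. Hence
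$$\int\langle\xi\rangle^{-3/4}|\widehat{G^l}|\,|\widehat{G^i}|\,d\xi\le C\|\gamma_l\|_{H^{1/4}}\|\gamma_i\|\le C.$$
Since $|\hat\varrho_i(\delta\xi)-1|\le C(\delta|\xi|)^{1/4}$, it follows that
$$\langle\mathcal NG^l,\varrho_{i,\delta}*G^i\rangle=\frac{-i}{(2\pi)^n}\int\frac{P(\xi)}{\langle\xi\rangle^4}\,\widehat{G^l}\,\overline{\widehat{G^i}}\,d\xi+O(\delta^{1/4}).$$
The real parts of the main terms for $(l,i)$ and $(i,l)$ cancel.

Now let $l=i$. Write $X=X'+t\nu_i$, let $\eta$ be dual to $X'$, and put $m=\langle\eta\rangle$. For $t>0$, the decaying fundamental solution of $(m^2-\partial_t^2)^2$ is $e(t)=(1+mt)e^{-mt}/(4m^3)$. Set $K(t,\eta)=P(i\eta+\nu_i\partial_t)e(t)$. Then
$$\langle\mathcal NG^i,\varrho_{i,\delta}*G^i\rangle=(2\pi)^{1-n}\iint\varrho_{i,\delta}(X)\,e^{iX'\cdot\eta}K(t,\eta)\,|\hat\gamma_i(\eta)|^2\,d\eta\,dX.$$
We have $|K|\le C$ and $|\partial_tK|\le Cm$. So replacing $e^{iX'\cdot\eta}K(t,\eta)$ by $K(0+,\eta)$ costs $O(\delta^{1/2})\|\gamma_i\|_{H^{1/4}}^2$. In $K(0+,\eta)$, the terms with zero or two $t$-derivatives are imaginary. Also $e'(0+)=0$ and $e'''(0+)=1/2$. Hence $\Re K(0+,\eta)=P(\nu_i)/2$. Summing over $l$ and $i$ gives
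\begin{equation}\label{surf}
\Re\langle\mathcal NG_1,\Psi_\delta\rangle=\frac12\sum_iP(\nu_i)\|g_1\|_{L^2(\Gamma_i)}^2+O(\delta^{1/4}).
\end{equation}

\step{Step 5: Completion of the proof.}
Insert \eqref{vol} and \eqref{surf} into \eqref{pair}. Pass to the limit along the sequence, and then let $\delta\to0$. We obtain
$$(\kappa_1^2-\kappa_2^2)\sum_iP(\nu_i)\|g_1\|^2_{L^2(\Gamma_i)}\longrightarrow0,$$
which contradicts \eqref{low}.

It remains to check the examples. For a simplex, use coordinates in the basis $\nu_1,\dots,\nu_n$. The last normal is $-\sum b_i\nu_i$, with all $b_i>0$. So $P(\xi)=\sum\xi_i^3-M\xi_1^2\xi_2$ is positive on all the normals when $M$ is large. For a quadrilateral without parallel sides, the four normals span distinct lines. A binary cubic can then take any prescribed values on them, by Lagrange interpolation. \qed

\section{Proof of Corollary \ref{coupled}}\label{s6}

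An eigenfunction violating (a) gives a nonzero solution with zero observation for both adjoint systems. So each of (b) and (c) implies (a).

To deduce (b) from (a), we use the usual compactness-uniqueness argument; see \cite{DO}. Let $\mathcal O_V^T$ map finite energy data of the adjoint wave system to $c_1^2\partial_\nu\varphi_1+c_2^2\partial_\nu\varphi_2\in L^2(\Gamma\times(0,T))$. If the data tend weakly to $0$, then $V^*\varphi\to0$ in $L^1(0,T;L^2)$. By Duhamel's formula and the trace bound of Section \ref{wp}, $\mathcal O_V^T-\mathcal O_0^T$ is compact.

For large $T$, $\mathcal O_0^T$ is bounded below. So $\mathcal O_V^T$ has closed range and finite dimensional kernel. These kernels decrease with $T$, and are therefore eventually constant. The limiting kernel is invariant under the evolution. If it were nonzero, it would contain an eigenvector of the generator, contrary to (a). Thus $\mathcal O_V^T$ is bounded below for large $T$, which is (b).

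Finally, (b) implies (c) by Miller's transmutation method \cite{Mi}. Let $(\tilde w,\tilde v)$ be a controlled wave that goes from $(w^0,0)$ to rest in a time less than $L$. Extend it by zero afterwards, and evenly to negative times. By \cite{Mi}, for every $T>0$ there is $k\in L^2((0,T)\times(-L,L))$ with $\partial_tk=\partial_s^2k$, $k(0,\cdot)=\delta_0$ and $k(T,\cdot)=0$. Then
$$w(t)=\int k(t,s)\tilde w(s)\,ds,\qquad v(t)=\int k(t,s)\tilde v(s)\,ds$$
solve the heat system, with $w(0)=w^0$, $w(T)=0$ and $v\in L^2(\Gamma\times(0,T))$. \qed

\begin{thebibliography}{99}

\bibitem{ABGT} F. Ammar Khodja, A. Benabdallah, M. Gonz\'alez-Burgos and L. de Teresa, Minimal time for the null controllability of parabolic systems: the effect of the condensation index of complex sequences, J. Funct. Anal. 267 (2014), 2077--2151.

\bibitem{AHT} K. Ammari, F. Hassine and L. Tebou, Regularity and stability of two coupled Euler-Bernoulli equations with a localized singular structural damping, arXiv:2602.13525 (2026).

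\bibitem{BG} G. D. Boyd and J. P. Gordon, Confocal multimode resonator for millimeter through optical wavelength masers, Bell System Tech. J. 40 (1961), 489--508.

\bibitem{Ch} H. Christianson, Equidistribution of Neumann data mass on triangles, Proc. Amer. Math. Soc. 145 (2017), 5247--5255.

\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, Time-frequency analysis of Fourier integral operators, Commun. Pure Appl. Anal. 9 (2010), 1--21.

\bibitem{DZ} R. D\'ager and E. Zuazua, Wave Propagation, Observation and Control in 1-d Flexible Multi-structures, Springer, 2006.

\bibitem{DO} M. Duprez and G. Olive, Compact perturbations of controlled systems, Math. Control Relat. Fields 8 (2018), 397--410.

\bibitem{FK} C. Fermanian Kammerer, Mesures semi-classiques 2-microlocales, C. R. Acad. Sci. Paris S\'er. I Math. 331 (2000), 515--518.

\bibitem{Fo} G. B. Folland, Harmonic Analysis in Phase Space, Princeton University Press, 1989.

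\bibitem{Fu} H. Furstenberg, Noncommuting random products, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{GL} P. G\'erard and \'E. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, Duke Math. J. 71 (1993), 559--607.

\bibitem{Gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

\bibitem{Ha} A. Haraux, On a completion problem in the theory of distributed control of wave equations, in Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol. X, Longman, 1991, 241--271.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Nonhomogeneous boundary value problems for second order hyperbolic operators, J. Math. Pures Appl. 65 (1986), 149--192.

\bibitem{LZ} M. Lazar and E. Zuazua, Averaged control and observation of parameter-depending wave equations, C. R. Math. Acad. Sci. Paris 352 (2014), 497--502.

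\bibitem{LR} T. Li and B. Rao, Boundary Synchronization for Hyperbolic Systems, Birkh\"auser, 2019.

\bibitem{Li} J.-L. Lions, Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es, Tome 1, Masson, 1988.

\bibitem{Mi} L. Miller, The control transmutation method and the cost of fast controls, SIAM J. Control Optim. 45 (2006), 762--772.

\bibitem{Ni} J. Niu, Simultaneous control of wave systems, arXiv:2002.08060 (2020).

\bibitem{Ol} G. Olive, Compactness-uniqueness method for null controllability, arXiv:2611.14790 (2026).

\bibitem{RTTT} K. Ramdani, T. Takahashi, G. Tenenbaum and M. Tucsnak, A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator, J. Funct. Anal. 226 (2005), 193--229.

\bibitem{Ru} D. L. Russell, The Dirichlet-Neumann boundary control problem associated with Maxwell's equations in a cylindrical region, SIAM J. Control Optim. 24 (1986), 199--229.

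\bibitem{Te} L. Tebou, Simultaneous observability and stabilization of some uncoupled wave equations, C. R. Math. Acad. Sci. Paris 350 (2012), 57--62.

\bibitem{TW} M. Tucsnak and G. Weiss, Simultaneous exact controllability and some applications, SIAM J. Control Optim. 38 (2000), 1408--1427.

\bibitem{Zw} M. Zworski, Semiclassical Analysis, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
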